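\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\oP}{{}^{\circ}\!P}
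\newcommand{\ep}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Uniform nondivergence for arbitrary subgroups]{Uniform nondivergence on homogeneous spaces for arbitrary subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G/\Gamma$ be an arithmetic quotient of a semisimple group. We determine all subgroups, and all subsemigroups, of $G$ whose orbits all meet a fixed compact subset of $G/\Gamma$. This proves a conjecture and answers a question of H.~Zhang and R.~Zhang, who treated reductive subgroups. We then show that one compact set, depending only on $G/\Gamma$, works for all connected subgroups with this property at once. As a consequence, a fixed compact part of the locally symmetric space meets the image of every totally geodesic submanifold that is not contained in a horoball of rational type.
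\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}
Throughout, $\bG$ is a connected semisimple linear algebraic $\Q$-group of $\Q$-rank $r\geq1$, and $\Gamma\leq\bG(\Q)$ is an arithmetic lattice. The real points of a boldface group are denoted by the corresponding italic letter and its Lie algebra by the gothic one, so $G=\bG(\R)$.

\begin{defi}
The action of a nonempty subsemigroup $H\subset G$ on $G/\Gamma$ is \textbf{uniformly non-divergent} if some compact subset of $G/\Gamma$ meets $Hx$ for every $x\in G/\Gamma$.
\end{defi}

For groups generated by unipotent elements this property is governed by the work of Dani--Margulis \cite{DM91}. Tomanov--Weiss \cite{TW03} established it for maximal $\R$-split tori. Zhang--Zhang \cite[Theorem 1.2]{ZZ21} established it for connected $\R$-split reductive $\bH$ with $\bZ_{\bG}(\bH)/\bZ(\bH)$ anisotropic over $\R$.

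The strongest result known to us is in their second paper \cite[Theorems 1.5, 1.7, Corollary 1.9]{ZZ22}. It gives a necessary and sufficient condition for $H=AM$, where $M$ is semisimple without compact factors, or a finitely generated Zariski dense subgroup of such a group, and $A$ is an $\R$-diagonalizable group centralizing $M$. That paper conjectures a criterion for non-reductive algebraic subgroups, which it verifies when $\bG$ is $\Q$-split \cite[Conjecture 1.4]{ZZ22}. It also asks for one valid for all closed subgroups \cite[Question 1.10]{ZZ22}.

We give a criterion with no assumption on $H$. Fix a minimal $\Q$-parabolic subgroup $\bP_0$, and let $\bP_1,\dots,\bP_r$ be the maximal proper $\Q$-parabolic subgroups containing it. Put $\bP_I:=\bigcap_{i\in I}\bP_i$. Let $\fu_i$ be the Lie algebra of the unipotent radical of $\bP_i$, and let $e_i\in\bigwedge\fg$ be a rational vector spanning $\bigwedge^{\dim\fu_i}\fu_i$. The stabilizer of the line through $e_i$ is $\bP_i$, which acts on it by a character $\chi_i$.

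\begin{thm}\label{thmMain}
For a nonempty subsemigroup $H\subset G$ the following are equivalent:
\begin{enumerate}
\item the action of $H$ on $G/\Gamma$ is not uniformly non-divergent;
\item there are $g\in G$ and real numbers $t_1,\dots,t_r\geq0$, not all zero, such that
\[
\sup_{h\in H}\ \prod_{i=1}^r\norm{hg\,e_i}^{t_i}<\infty ;
\]
\item for every $\ep>0$ there is $g\in G$ with $\min_i\norm{hg\,e_i}<\ep$ for all $h\in H$.
\end{enumerate}
\end{thm}

The equivalence of (1) and (3) answers \cite[Question 1.10]{ZZ22} affirmatively.

For subgroups the criterion can be made algebraic. Given a subgroup $H\leq G$, let $\bH$ be the identity component of its Zariski closure over $\R$, and write
\begin{equation}\label{eqLevi}
\bH=(\bH_c\cdot\bM\cdot\bA)\ltimes\bU .
\end{equation}
Here $\bU$ is the unipotent radical, and the Levi factor is the almost direct product of an $\R$-anisotropic group $\bH_c$, a semisimple group $\bM$ without compact factors and an $\R$-split torus $\bA$. Let $\pi:\bH(\R)\to\fa$ be the homomorphism with $|\psi(h)|=\psi(\exp\pi(h))$ for all $\R$-characters $\psi$ of $\bH$. Let $E\subset\fa$ be the linear span of $\pi(H\cap\bH)$, and define the connected group
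\[
H^{\sharp}:=M^{\circ}\exp(E)\,U .
\]

\begin{thm}\label{thmAlg}
For any subgroup $H\leq G$ the following are equivalent:
\begin{enumerate}
\item the action of $H$ is not uniformly non-divergent;
\item the action of $H^\sharp$ is not uniformly non-divergent;
\item there are $g\in G$, a nonempty $I\subset\{1,\dots,r\}$ and real numbers $t_i>0$ such that $g^{-1}H^\sharp g\subset P_I$ and $\prod_{i\in I}|\chi_i|^{t_i}=1$ on $g^{-1}H^\sharp g$.
\end{enumerate}
\end{thm}

A \emph{$\Q$-quasiparabolic} subgroup is the stabilizer of a rational highest weight vector in an absolutely irreducible $\Q$-representation of $\bG$. The following is \cite[Conjecture 1.4]{ZZ22}.

\begin{coro}\label{coroConj}
Let $\bH$ be a connected $\R$-subgroup of $\bG$ with $\bH_c$ trivial. The action of $\bH(\R)$ is uniformly non-divergent if and only if no $G$-conjugate of $\bH$ lies in a proper $\Q$-quasiparabolic subgroup.
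\end{coro}

\subsection{Generalizations}
The compact set produced by the proof of Theorem \ref{thmMain} depends on $H$. For the groups in \cite[Theorem 1.2]{ZZ21}, which form finitely many conjugacy classes, one compact set suffices \cite[Theorem 1.4]{ZZ21}. This turns out to hold for all connected subgroups.

\begin{thm}\label{thmUniform}
There is a compact set $\cC\subset G/\Gamma$ with the following property. If $H$ is any connected Lie subgroup of $G$ whose action is uniformly non-divergent, then every $H$-orbit meets $\cC$.
\end{thm}

The same $\cC$ then serves for groups with finitely many components, in particular for all algebraic subgroups. The theorem does not extend to all closed subgroups. Indeed, $H=g\Gamma g^{-1}$ fixes the arbitrary point $g\Gamma$. Yet its action is uniformly non-divergent, by Theorem \ref{thmAlg}, since $H^\sharp$ is cocompact in $G$ by Borel density.

In another direction, the property is finitely determined and stable.

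\begin{coro}\label{coroStable}
If the action of a semigroup $H$ is uniformly non-divergent, then there is a finite set $\cF\subset H$ such that $\cF$, and every sufficiently small perturbation of $\cF$ in $G$, generates a semigroup whose action is uniformly non-divergent.
\end{coro}

\subsubsection{Example}
Let $\bG$ be the restriction of scalars of $\SL_3$ from a real quadratic field, so that $G=\SL_3(\R)\times\SL_3(\R)$ and $r=2$. With $d_t:=\diag(e^t,1,e^{-t})$ and $\beta\geq0$, consider
\[
H_\beta:=\{(d_tu,\,d_{\beta t})\mid t\in\R,\ u\text{ upper triangular unipotent}\}=H_\beta^\sharp .
\]
Conjugates of $P_1$ and $P_2$ correspond to pairs of lines and pairs of planes in $\R^3$. If such a pair is $H_\beta$-stable, its first member is the standard line or plane. So, up to a positive factor, the corresponding weight is $1+\beta$, $1$ or $1-\beta$. For $\beta<1$ all these are positive, and Theorem \ref{thmAlg}(3) fails. For $\beta\geq1$, take in the second factor the third axis inside the plane of the first and third axes. The weights are $1-\beta$ and $1$, so (3) holds.

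Hence the action of $H_\beta$ is uniformly non-divergent exactly when $\beta<1$. By Theorem \ref{thmUniform}, the compact set need not grow as $\beta\to1$.

\subsection{Geometric consequences}
Let $\bS\subset\bP_0$ be a maximal $\Q$-split torus, and let $K$ be a maximal compact subgroup of $G$ whose Cartan involution is $-1$ on $\fs$. Put $\widetilde X:=K\backslash G$ and $X:=\widetilde X/\Gamma$. A horoball in $\widetilde X$ is \textbf{of rational type} if its center is a $G$-translate of a point at infinity of the flat $K\exp\fs$.

\begin{thm}\label{thmGeometric}
There is a compact set $X_0\subset X$ with the following property. Let $\widetilde Y\subset\widetilde X$ be an orbit of a connected Lie subgroup of $G$, for instance a complete connected totally geodesic submanifold.
\begin{enumerate}
\item If $\widetilde Y$ lies in no horoball of rational type, then the image in $X$ of every $G$-translate of $\widetilde Y$ meets $X_0$.
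\item Otherwise, every compact subset of $X$ is missed by the image of some $G$-translate of $\widetilde Y$.
\end{enumerate}
\end{thm}

\subsection{Organization}
Section \ref{secLattices} explains the idea for unimodular lattices. Section \ref{secGeneral} proves Theorem \ref{thmMain} and Corollary \ref{coroStable}, using only classical reduction theory. Section \ref{secAlg} proves Theorem \ref{thmAlg} and Corollary \ref{coroConj}. Theorem \ref{thmUniform} is proved in Section \ref{secUniform}, and Theorem \ref{thmGeometric} in Section \ref{secGeometric}.

\section{The case of unimodular lattices}\label{secLattices}

This section is an illustration and is not used later. For $\SL_n(\R)/\SL_n(\Z)$, condition (2) of Theorem \ref{thmMain} says that for some full flag $W_1\subset\dots\subset W_{n-1}$ in $\R^n$, a weighted product of the factors by which $h$ expands volume on the $W_i$ stays bounded on $H$.

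As in \cite{TW03} and \cite{ZZ21}, following an idea of Margulis, we push a lattice out of the cusp in steps taken from a finite subset of $H$. In those papers the progress is measured by short vectors or sublattices of small covolume. One must then make sure that a step which expands some of them does not shrink others too much. We use a different height, for which this problem does not arise.

To a basis of a lattice attach the vector $Y\in\R^n$ of logarithms of its Gram--Schmidt lengths. Let $\ell$ be the infimum of the Euclidean norm $|Y|$ over all bases. A reduced basis attains $\ell$ up to a bounded error, and the coordinates of its $Y$ are increasing up to a bounded error. So $-Y/|Y|$ determines, approximately, a system of weights $t_i\geq0$.

Applying $h$ to this basis replaces $Y$ by $Y+\sigma$, where $\sigma$ depends only on $h$ and the flag of the basis. If $h$ expands the weighted product enough and $|Y|$ is large, then $|Y+\sigma|$ is smaller than $|Y|$ by a large constant. The new basis may fail to be reduced, but this does not matter, because $\ell$ is an infimum over all bases.

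\section{Non-divergence in the general case}\label{secGeneral}

Fix a $\Gamma$-stable lattice $\fg_\Z$ in the rational points of $\fg$, and put $\Lambda:=\bigwedge\fg_\Z$. Equip $\fg$, and hence $\bigwedge\fg$, with a $K$-invariant Euclidean norm for which $\fs$ acts by symmetric operators and $\fg_\Z$ has covolume one. Let $V_i$ be the span of $Ge_i$. It is irreducible with highest weight $\chi_i$.

The Killing form gives an inner product $\la\cdot,\cdot\ra$ and a norm $|\cdot|$ on $\fs$, by which we regard characters of $\bS$ as vectors in $\fs$. The $\chi_i$ are positive multiples of the fundamental weights. They form a basis of $\fs$ and span the closed Weyl chamber $\fs^+$ as a cone. Let $\cW$ be the Weyl group of $\bS$, with representatives in $\bG(\Q)$.

Put $\oP:=\{p\in P_0\mid|\chi_i(p)|=1\text{ for all }i\}$, so that $G=K\exp(\fs)\,\oP$. Define $\sigma:G\to\fs$, and $b_\xi:G\to\R$ for $\xi=\sum t_i\chi_i\in\fs^+$, by
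\[
\la\chi_i,\sigma(g)\ra=\log\frac{\norm{ge_i}}{\norm{e_i}},\qquad
b_\xi(g):=\la\xi,\sigma(g)\ra=\sum_it_i\log\frac{\norm{ge_i}}{\norm{e_i}} .
\]
Then $\sigma$ vanishes on $K$, and
\begin{equation}\label{eqCocycle}
\sigma(g\exp(Y)p)=\sigma(g)+Y\qquad(g\in G,\ Y\in\fs,\ p\in\oP).
\end{equation}
Condition (2) of Theorem \ref{thmMain} says that $b_\xi$ is bounded above on $Hg$ for some $g\in G$ and some nonzero $\xi\in\fs^+$.

Reduction theory \cite{Bor69} provides a finite set $F\subset\bG(\Q)$ with $\bG(\Q)=\bP_0(\Q)F\Gamma$, a constant $C_1$ and a compact set $\omega\subset\oP$ such that the following hold.
\begin{itemize}
\item[(R1)] Every $x\in G/\Gamma$ equals $gf\Gamma$ with $f\in F$ and $\sigma(g)$ within distance $C_1$ of $-\fs^+$.
\item[(R2)] $\oP F\Gamma=\omega F\Gamma$.
\item[(R3)] The vectors in $F\Gamma F^{-1}e_i$ have norms bounded away from zero.
\end{itemize}
Here (R1) is the covering by Siegel sets. Property (R2) holds because arithmetic subgroups are cocompact in $\oP$, and (R3) because these vectors have bounded denominators.

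Define
\[
\ell(x):=\inf\{|\sigma(g)|\mid g\in G,\ x=gf\Gamma\text{ for some }f\in F\}.
\]
By (R2), each set $\{\ell\leq R\}$ is relatively compact in $G/\Gamma$. The main step is the following.

\begin{prop}\label{propPush}
Suppose that condition (2) of Theorem \ref{thmMain} fails for $H$. Then there are a finite set $\cF\subset H$ and $R>0$ such that whenever $\ell(x)\geq R$, some $h\in\cF$ satisfies $\ell(hx)\leq\ell(x)-1$.
\end{prop}

The proof rests on the fact that Siegel coordinates compute $\ell$ up to a constant. This is a form of Siegel's conjecture on distances in arithmetic quotients (compare \cite{Leu04}), and we prove what we need.

\begin{lem}\label{lemSiegel}
There is $C_2>0$ with the following property. Let $x=gf\Gamma$ with $f\in F$ and $|\sigma(g)+\rho\xi|\leq C_1$, where $\rho\geq0$ and $\xi\in\fs^+$ is a unit vector. Then
\[
\ell(x)-C_1\leq\rho\leq\ell(x)+C_2 .
\]
\end{lem}

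\begin{proof}
The first inequality follows from $\ell(x)\leq|\sigma(g)|$.

For the second, let $x=g'f'\Gamma$ be any representation with $f'\in F$, and put $Y':=\sigma(g')$. By (R2) we may assume, without changing $Y'$, that $g'=k'\exp(Y')p'$ with $k'\in K$ and $p'\in\omega$. Then $g=g'f'\gamma f^{-1}$ for some $\gamma\in\Gamma$, so
\[
ge_i=k'\exp(Y')z_i,\qquad z_i:=p'f'\gamma f^{-1}e_i\in V_i .
\]
By (R3), $\norm{z_i}\geq c\norm{e_i}$ for a constant $c>0$.

Let $Y''$ be the $\cW$-conjugate of $Y'$ in $-\fs^+$. Since $\chi_i$ is the highest weight of $V_i$, the smallest eigenvalue of $Y'$ on $V_i$ is $\la\chi_i,Y''\ra$. Hence $\la\chi_i,\sigma(g)\ra\geq\la\chi_i,Y''\ra+\log c$. Now $\xi$ is a combination of the $\chi_i$ with bounded nonnegative coefficients, so
\[
-\rho+C_1\geq\la\xi,\sigma(g)\ra\geq\la\xi,Y''\ra-O(1)\geq-|Y'|-O(1).
\]
Taking the infimum over all representations finishes the proof.
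\end{proof}

\begin{proof}[Proof of Proposition \ref{propPush}]
Put $C_3:=C_1+C_2+2$. By assumption, for every $k\in K$ and every unit vector $\xi\in\fs^+$ there is $h\in H$ with
\begin{equation}\label{eqExpand}
\la\xi,\sigma(hk)\ra>C_3 .
\end{equation}
This condition is open in $(k,\xi)$, and these pairs form a compact set. So $h$ can always be taken from a finite set $\cF$. Let $C_4$ be the maximum of $|\sigma(hk)|$ over $h\in\cF$ and $k\in K$, and put $R:=C_1+C_4^2/2$.

Let $\ell(x)\geq R$. By (R1) write $x=k\exp(Y)pf\Gamma$ with $k\in K$, $p\in\oP$, $f\in F$ and $|Y+\rho\xi|\leq C_1$, where $\rho\geq0$ and $\xi\in\fs^+$ is a unit vector. By Lemma \ref{lemSiegel}, $C_4^2/2\leq\rho\leq\ell(x)+C_2$. Choose $h\in\cF$ satisfying \eqref{eqExpand}. By \eqref{eqCocycle} and the definition of $\ell$,
\begin{align*}
\ell(hx)&\leq|\sigma(hk)+Y|\leq|\rho\xi-\sigma(hk)|+C_1
\leq\sqrt{\rho^2-2C_3\rho+C_4^2}+C_1\\
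&\leq\rho-C_3+\frac{C_4^2}{2\rho}+C_1\leq\ell(x)-1.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
(1)$\Rightarrow$(2). If (2) fails, repeated use of Proposition \ref{propPush} shows that every orbit meets $\{\ell\leq R\}$.

(2)$\Rightarrow$(3). Let $b_\xi$ be bounded above on $Hg$, and put $g_n:=g\exp(-n\xi)$. By \eqref{eqCocycle}, $b_\xi(hg_n)=b_\xi(hg)-n|\xi|^2$. This tends to $-\infty$ uniformly in $h\in H$, so $\min_i\norm{hg_ne_i}\to0$ uniformly.

(3)$\Rightarrow$(1). As $\Gamma e_i$ lies in a lattice, $\norm{ye_i}$ is bounded away from zero when $y\Gamma$ ranges over a given compact set. For small $\ep$, the orbit $Hg\Gamma$ therefore misses that set.
\end{proof}

Since $G=G^\circ P_0$, the elements $g$ and $g_n$ above may be taken in $G^\circ$. So if $H,\Gamma\subset G^\circ$, uniform non-divergence on $G^\circ/\Gamma$, which is the convention of \cite{ZZ21}, is equivalent to that on $G/\Gamma$.

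\begin{proof}[Proof of Corollary \ref{coroStable}]
Take the set $\cF$ constructed above. By compactness, for any small perturbation of $\cF$ and any $(k,\xi)$, some element still satisfies \eqref{eqExpand}. This is the only property of $\cF$ that was used.
\end{proof}

\section{Proof of Theorem \ref{thmAlg} and Corollary \ref{coroConj}}\label{secAlg}

\begin{proof}[Proof of Theorem \ref{thmAlg}]
Put $H_0:=H\cap\bH$. It has finite index in $H$ and is Zariski dense in $\bH$.

(3)$\Rightarrow$(2) is immediate from Theorem \ref{thmMain}.

(2)$\Rightarrow$(1). The group $M^\circ U$ is cocompact in $\ker\pi$, and $H_0\subset(\ker\pi)\exp E$. So $H\subset\Omega H^\sharp$ for a compact set $\Omega\subset G$. If every $H$-orbit meets a compact set $\cC'$, then every $H^\sharp$-orbit meets $\Omega^{-1}\cC'$.

(1)$\Rightarrow$(3). Take $g$ and $t_i$ from Theorem \ref{thmMain}(2). Put $I:=\{i\mid t_i>0\}$ and $v_i:=ge_i$. For $i\in I$ let $W_i$ be the span of $H_0v_i$, which is an $\bH$-module. Write $\norm{h}_i$ for the operator norm of $h$ on $W_i$.

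We claim that $\prod_{i\in I}\norm{h}_i^{t_i}$ is bounded on $H_0$. Suppose it tends to infinity along $h_n\in H_0$. After passing to a subsequence, $h_n|_{W_i}/\norm{h_n}_i$ converges to a nonzero operator $T_i$ for each $i\in I$. Each condition $T_ihv_i\neq0$ defines a nonempty Zariski open subset of the irreducible variety $\bH$. So some $h\in H_0$ satisfies all of them; this device is familiar from \cite{AMS95}. Then $\prod\norm{h_nhv_i}^{t_i}\to\infty$, a contradiction.

Let $\kappa_i(h):=|\det(h|_{W_i})|^{1/\dim W_i}$, so that $\kappa_i(h)\leq\norm{h}_i$. The homomorphism $\prod\kappa_i^{t_i}$ is bounded above on the group $H_0$, hence trivial there. It follows that $\prod(\norm{h}_i/\kappa_i(h))^{t_i}$ is bounded on $H_0$. Every factor is at least one, so every factor is bounded. Thus $H_0$ acts on $W_i$ by similarities of some Euclidean structure. By Zariski density, so does $\bH(\R)$.

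A similarity whose eigenvalues are all positive is a scalar. Therefore $M^\circ U$, which is generated by unipotent elements, acts trivially on $W_i$, and $\exp\fa$ acts by the scalars $\kappa_i$. In particular $g^{-1}H^\sharp g\subset P_I$. Finally $\kappa_i(h)=\kappa_i(\exp\pi(h))$, so the linear form $\sum t_i\log\kappa_i\circ\exp$ on $\fa$ vanishes on $\pi(H_0)$, and hence on $E$. This proves (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{coroConj}]
That containment in a proper $\Q$-quasiparabolic subgroup prevents uniform non-divergence is shown in \cite[Section 1.1]{ZZ22}.

Conversely, suppose that the action of $H=\bH(\R)$ is not uniformly non-divergent. Here $H^\sharp=H^\circ$. After conjugating $\bH$, Theorem \ref{thmAlg} gives $\bH\subset\bP_I$ and $\sum_{i\in I}t_i\chi_i|_{\bA}=0$ in $X^*(\bA)\otimes\R$, with all $t_i>0$. This is a linear system in the $t_i$ with integer coefficients, so it has a solution in positive integers. The character $\prod\chi_i^{t_i}$ is then trivial on $\bH=\bM\bA\bU$. Thus $\bH$ fixes the rational vector $\bigotimes_{i\in I}e_i^{\otimes t_i}$. The line through this vector has stabilizer $\bP_I$, so it is a highest weight vector of the nontrivial absolutely irreducible $\Q$-representation that it generates.
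\end{proof}

Theorem \ref{thmAlg} contains \cite[Theorem 1.2]{ZZ21}. Indeed, suppose that (3) holds for a group as in that theorem. Being reductive, it can be conjugated into the standard Levi subgroup of $\bP_I$, and then it centralizes $\xi=\sum t_i\chi_i\in\fs$. The hypothesis on the centralizer forces $\xi\in\fh$. But $\sum t_i\la\chi_i,\xi\ra=|\xi|^2\neq0$, contradicting (3).

\section{Proof of Theorem \ref{thmUniform}}\label{secUniform}

We reduce to solvable $H$. An orbit missing $\cC$ then yields a $\Q$-subgroup $\bL$ such that, all along the orbit, some parabolic subgroup containing $\bL$ gives a short vector. A limiting argument makes $\bL$ reductive, and Brouwer's fixed point theorem gives a contradiction.

We use twice the following standard fact.
\begin{itemize}
\item[(X)] Let $\bB$ be a connected $\Q$-subgroup of $\bG$ containing $\bS$. A real linear combination of functions $\log|\psi|$, with $\psi$ a $\Q$-character of $\bB$, is determined by its restriction to $\exp\fs$.
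\end{itemize}

\subsection{Rational parabolic subgroups}
Let $\cP$ be the countable set of maximal proper $\Q$-parabolic subgroups. An element $\bP\in\cP$ has \emph{type} $i$ if it is conjugate to $\bP_i$. A subset of $\cP$ is a \emph{flag} if its members contain a common minimal $\Q$-parabolic subgroup. The members of a flag have distinct types. A subset of $\cP$ is a flag as soon as each pair in it is, since buildings are flag complexes \cite{Tit74}.

Put $\chi_0:=\sum_i\chi_i$, an interior point of $\fs^+$. Put $c_i:=\la\chi_i,\chi_0\ra>0$ and $\bar\chi_i:=\chi_i/c_i$. For $\bP\in\cP$ of type $i$, let $v_{\bP}\in V_i$ be a primitive vector of $\Lambda$ on the line stabilized by $\bP$. For a connected $\Q$-subgroup $\bL$ set
\[
d_{\bP}(g):=c_i^{-1}\log\norm{gv_{\bP}},\qquad
\delta_{\bL}(g):=\min\{d_{\bP}(g)\mid\bP\in\cP,\ \bP\supset\bL\},
\]
where $\min\emptyset=\infty$. For a compact set of $g$ and a given $T$, only finitely many $\bP$ satisfy $d_{\bP}(g)\leq T$ somewhere on that set. In particular $\delta_{\bL}$ is continuous.

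A $\Q$-subgroup $\bL$ is \emph{of unipotent type} if no proper $\Q$-subgroup of $\bL$ contains all unipotent elements of $L$. Such a group is connected and has no nontrivial characters. So $L$ fixes $v_{\bP}$ whenever $\bP\supset\bL$, and $\delta_{\bL}$ is right $L$-invariant. The smallest $\Q$-subgroup containing a given set of unipotent elements of $G$ is of unipotent type.

We need the following consequence of \cite[Theorem 2]{DM91}. \emph{For every $R$ there is a compact set $\cC_R\subset G/\Gamma$ such that, for all $g\in G$ and all nilpotent $Z\in\fg$, either $g\exp(tZ)\Gamma\in\cC_R$ for some $t\in\R$, or some $\bP\in\cP$ contains $\exp(\R Z)$ and satisfies $d_{\bP}(g)<-R$.}

\begin{lem}\label{lemDM}
Let $\bL$ be of unipotent type and suppose that $\delta_{\bL}(g)\geq-R$. Then $gL\Gamma/\Gamma$ meets $\cC_R$. If moreover $\bL$ is the smallest $\Q$-subgroup containing a connected unipotent group $N'\leq G$, then $gN'\Gamma/\Gamma$ meets $\cC_R$.
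\end{lem}

\begin{proof}
It suffices to find a nilpotent $Z$ in $\fl$, respectively in the Lie algebra of $N'$, that lies in the Lie algebra of no $\bP\in\cP$ with $\bP\not\supset\bL$. For $N'$ we only have to avoid countably many proper subspaces.

For $\fl$, let $\mathfrak m$ be the Lie algebra of a maximal unipotent subgroup of $L$. The analytic map $L^\circ\times\mathfrak m\to\fl$, $(l,Z)\mapsto\Ad(l)Z$, has connected domain and is onto the set of nilpotent elements. Each $\bP\not\supset\bL$ misses a unipotent element of $L$, so the preimage of its Lie algebra is closed and nowhere dense. Baire's theorem gives $Z$.
\end{proof}

The next lemma is a variant of the inequalities used in \cite{EMM98,BQ12}. The point is that $R_0$ does not depend on $\bL$.

\begin{lem}\label{lemFlag}
There is $R_0\geq1$ such that for every connected $\Q$-subgroup $\bL$ and every $g\in G$ with $\delta_{\bL}(g)\leq-R_0$, the set
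\[
\{\bP\in\cP\mid\bP\supset\bL,\ d_{\bP}(g)<\delta_{\bL}(g)+1\}
\]
is a flag.
\end{lem}

\begin{proof}
For a rational subspace $W\subset\fg$, let $d(W)$ be the logarithm of the covolume of $\Ad(g)(W\cap\fg_\Z)$ in its span. Then $d(0)=d(\fg)=0$, and
\[
d(W+W')+d(W\cap W')\leq d(W)+d(W').
\]
For a $\Q$-cocharacter $\nu$ of $\bG$, let $\fg_{\geq j}(\nu)$ be the sum of its weight spaces of weight at least $j$. Put
\[
D_\nu(g):=\sum_{j\in\Z}d(\fg_{\geq j}(\nu)).
\]

\emph{Step 1. If $\nu$ and $\nu'$ commute, then $D_{\nu+\nu'}\leq D_\nu+D_{\nu'}$.}
Choose a rational basis of $\fg$ consisting of joint eigenvectors. Then $d$ defines a submodular function on the subsets of this basis, and $D_\nu(g)$ is its Lov\'asz extension evaluated at the vector of weights of $\nu$. The Lov\'asz extension of a submodular function is convex and positively homogeneous \cite{Lov83}, hence subadditive.

\emph{Step 2. Let $\nu=\sum s_k\bar\chi_k\in\fs^+$ be a cocharacter of $\bS$. Uniformly in $y\in\bG(\Q)$ and $g\in G$,}
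\[
D_{y\nu y^{-1}}(g)=\sum_ks_k\,d_{y\bP_ky^{-1}}(g)+O_\nu(1).
\]
Both $D_{y\nu y^{-1}}$ and the sum are left $K$-invariant. Under $g\mapsto gypy^{-1}$ with $p\in P_0$, each changes by a combination of terms $\log|\psi(p)|$, with $\psi$ a $\Q$-character of $\bP_0$. For $p=\exp Y$ with $Y\in\fs$, the sum changes by $\la\nu,Y\ra$. The function $D_{y\nu y^{-1}}$ changes by $\sum_jj\operatorname{tr}(\operatorname{ad}Y|_{\fg_j})=\la\nu,Y\ra$, where $\fg_j$ is the weight space of $\nu$ of weight $j$. By (X), and since $G=KyP_0y^{-1}$, the difference of the two functions is constant in $g$. This constant depends only on the double coset $\Gamma y\bP_0(\Q)$, and there are finitely many of these.

\emph{Step 3.} Let $\bP,\bP'\in\cP$ contain $\bL$, and suppose that they do not form a flag. By the Bruhat decomposition, $\bP=y\bP_iy^{-1}$ and $\bP'=yw\bP_j(yw)^{-1}$ with $y\in\bG(\Q)$ and $w\in\cW$. Write
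\[
\bar\chi_i+w\bar\chi_j=w'\sum_ks_k\bar\chi_k,\qquad w'\in\cW,\ s_k\geq0,
\]
and put $\bQ_k:=yw'\bP_k(yw')^{-1}$. Only finitely many tuples $(i,j,w,w',(s_k))$ occur.

A root that is nonnegative on $\bar\chi_i$ and on $w\bar\chi_j$ is nonnegative on their sum. As a root does not change sign on the chamber $w'\fs^+$, it is then nonnegative on $w'\bar\chi_k$ whenever $s_k>0$. Comparing Lie algebras, we get $\bL\subset\bQ_k$ whenever $s_k>0$.

For $w''\in\cW$ we have $\la w''\bar\chi_k,\chi_0\ra\leq1$, with equality only if $w''\bar\chi_k=\bar\chi_k$. Hence
\[
\sum_ks_k=\la w'^{-1}\bar\chi_i,\chi_0\ra+\la w'^{-1}w\bar\chi_j,\chi_0\ra\leq2 .
\]
Equality would give $\bP=\bQ_i$ and $\bP'=\bQ_j$, which form a flag. So $\sum s_k\leq2-\kappa$ for a fixed $\kappa>0$.

The $\bar\chi_k$ are rational vectors, so a fixed integer multiple of each is a cocharacter. Applying Steps 1 and 2 to these multiples gives
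\[
\sum_ks_k\,d_{\bQ_k}(g)\leq d_{\bP}(g)+d_{\bP'}(g)+C_5,
\]
with $C_5\geq0$ depending only on $\bG$, $\Gamma$ and our fixed choices.

Suppose now that $\delta:=\delta_{\bL}(g)\leq0$ and that $d_{\bP}(g),d_{\bP'}(g)<\delta+1$. Then $(2-\kappa)\delta\leq2\delta+2+C_5$, that is, $\delta\geq-(2+C_5)/\kappa$. So $R_0:=1+(2+C_5)/\kappa$ works.
\end{proof}

We prove Theorem \ref{thmUniform} with $\cC:=\cC_{R_0}$.

\subsection{Reduction to solvable groups}
A connected Lie subgroup $H\leq G$ can be written as $K_1H_1$, with $K_1$ compact and $H_1$ connected and solvable. This follows from the Levi and Iwasawa decompositions, because a connected linear semisimple group has finite center. If the action of $H$ is uniformly non-divergent, so is that of $H_1$, and $H_1x\subset Hx$.

So from now on \emph{$H$ is connected and solvable, and its action is uniformly non-divergent.} In \eqref{eqLevi}, $\bM$ is then trivial, $\bH_c$ is a torus, $E=d\pi(\fh)$ and $H^\sharp=\exp(E)U$. Let $\bN\subset\bU$ be the derived group of $\bH$. Its Lie algebra is $[\fh,\fh]$ by \cite[Corollary 7.9]{Bor91}, so $N$ is a connected unipotent normal subgroup of $H$.

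Call a pair $(g,\bL)$ \textbf{trapped} if $\bL$ is of unipotent type, $g^{-1}Ng\subset L$, and
\[
\delta_{\bL}(hg)\leq-R_0\qquad\text{for all }h\in H .
\]
Suppose that $Hg\Gamma/\Gamma$ misses $\cC$. Let $\bL$ be the smallest $\Q$-subgroup containing $N':=g^{-1}Ng$. For $h\in H$ the set $hgN'\Gamma/\Gamma$ lies in the orbit, so it misses $\cC$. By Lemma \ref{lemDM}, $(g,\bL)$ is trapped. Thus Theorem \ref{thmUniform} follows from the next two propositions.

\begin{prop}\label{propReductive}
If $(g,\bL)$ is a trapped pair for which $\dim\bL$ is maximal, then $\bL$ is reductive.
\end{prop}

\begin{prop}\label{propBrouwer}
There is no trapped pair $(g,\bL)$ with $\bL$ reductive.
\end{prop}

\subsection{Proof of Proposition \ref{propReductive}}
We enlarge $\bL$ by passing to a limit, in the spirit of \cite{MS95} but without using invariant measures.

Suppose that the Lie algebra $\fr$ of the unipotent radical of $\bL$ is nonzero. Let $v\in\Lambda$ be a primitive vector spanning $\bigwedge^{\dim\fr}\fr$. It is fixed by $L$. Choose a nonzero rational $Z\in\fr$. The Jacobson--Morozov theorem gives a $\Q$-morphism $\SL_2\to\bG$ whose differential sends the upper triangular nilpotent generator to $Z$. Let $\tau$ be the $\Q$-cocharacter obtained from the diagonal torus, so that $\Ad(\tau(t))Z=t^2Z$. A vector killed by $Z$ involves only nonnegative $\tau$-weights, and its component of weight zero is fixed by $\SL_2$. This applies to $v$, and to $v_{\bP}$ for every $\bP\supset\bL$.

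The component of $v$ of weight zero vanishes. Otherwise it would represent the subspace $\lim_{t\to0}\Ad(\tau(t))\fr$, which would therefore be $\SL_2$-stable. This subspace contains $Z$, so it would contain the whole image of $\mathfrak{sl}_2$. But it consists of nilpotent elements, a contradiction.

The projections to the $\tau$-weight spaces are rational. So there is an integer $q\geq1$ such that for all integers $n\geq1$ and all $\bP\supset\bL$,
\[
q\,\tau(n)v_{\bP}\in\Lambda,\qquad qn^{-1}\tau(n)v\in\Lambda .
\]
Apply uniform non-divergence to the points $g\tau(n)^{-1}\Gamma$. We obtain $h_n\in H$ and $\ep>0$ such that $\norm{h_ng\tau(n)^{-1}z}\geq\ep$ for all $n$ and all nonzero $z\in\Lambda$. Hence
\begin{equation}\label{eqGrow}
\norm{h_ngv_{\bP}}\geq\ep/q\quad\text{for all }\bP\supset\bL,\qquad\norm{h_ngv}\geq\ep n/q .
\end{equation}
By the first inequality, $\delta_{\bL}(h_ng)$ is bounded below. By Lemma \ref{lemDM} there are $l_n\in L$ and $\gamma_n\in\Gamma$ such that $g_n:=h_ngl_n\gamma_n$ is bounded. Pass to a subsequence along which $g_n\to g'$. Put $\bL_n:=\gamma_n^{-1}\bL\gamma_n$. Each pair $(g_n,\bL_n)$ is trapped, since $H$ normalizes $N$ and $\delta_{\bL_n}(hg_n)=\delta_{\bL}(hh_ng)$.

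By a diagonal argument we may assume that each $\bP\in\cP$ contains $\bL_n$ either for all large $n$ or for only finitely many $n$. Let $\cP'$ be the set of $\bP$ of the first kind. The intersection of the members of $\cP'$ equals the intersection of finitely many of them, so it contains $\bL_n$ for large $n$. Let $\bL'$ be the smallest $\Q$-subgroup containing all real unipotent elements of this intersection. Then $\bL'$ is of unipotent type, and $\bL_n\subset\bL'$ for large $n$. In the limit we get $g'^{-1}Ng'\subset L'$.

Fix $h\in H$. For each $n$ there is $\bP^{(n)}\in\cP$ containing $\bL_n$ with $d_{\bP^{(n)}}(hg_n)\leq-R_0$. As $hg_n$ is bounded, some $\bP$ occurs infinitely often among the $\bP^{(n)}$. This $\bP$ belongs to $\cP'$, so it contains $\bL'$, and $d_{\bP}(hg')\leq-R_0$. Thus $(g',\bL')$ is trapped.

By maximality, $\bL_n=\bL'$ for all large $n$. Then $\gamma_n^{-1}v$ is the primitive vector attached to the unipotent radical of $\bL'$, so it is independent of $n$ up to sign. Therefore $\norm{h_ngv}=\norm{g_n\gamma_n^{-1}v}$ is bounded. This contradicts \eqref{eqGrow}. \qed

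\subsection{Proof of Proposition \ref{propBrouwer}}
Topological arguments for torus orbits go back to McMullen \cite{McM05} and were developed in \cite{Sol19,ST22,ZZ22}. The next lemma plays the role of the codimension estimates in those works. We then use Brouwer's theorem directly in place of their covering theorems, which lets us absorb the polynomial distortion coming from $U$.

Suppose that $(g,\bL)$ is trapped and $\bL$ is reductive. Replacing $H$ by $g^{-1}Hg$, we have
\begin{equation}\label{eqTrapped}
N\subset L,\qquad\delta_{\bL}(gh)\leq-R_0\quad\text{for all }h\in H .
\end{equation}
From here on, constants may depend on $H$, $g$ and $\bL$. Note that $\bH$ acts on the space $V_i^N$ of $N$-fixed vectors through the commutative group $\bH/\bN$.

\begin{lem}\label{lemCodim}
Let $J\subset\{1,\dots,r\}$ be nonempty, and let $y\in G$ satisfy $\bL\subset y\bP_Jy^{-1}$. Then the subspace
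\[
E_J:=\{a\in E\mid a\cdot ye_i=0\text{ for all }i\in J\}
\]
has codimension at least $|J|$ in $E$.
\end{lem}

\begin{proof}
Let $\bS_J\subset\bS$ be the subtorus whose Lie algebra is spanned by the $\chi_i$ with $i\in J$. Then $\bZ_{\bG}(\bS_J)$ is a Levi subgroup of $\bP_J$. Put $\bQ:=y\bP_Jy^{-1}$. Let $\bB$ be the normalizer of $\bN$ in $\bG$, and let $\bA_J\subset\bA$ be the Zariski closure of $\exp E_J$.

We multiply $y$ on the left three times. Each time we keep the property that $E_J$ kills $ye_i$ for $i\in J$. We use that the maximal $\R$-split tori of a real algebraic group are conjugate under its real points \cite[15.2.6]{Spr98}.

First, the reductive group $\bL$ lies in a Levi subgroup of $\bQ$ defined over $\R$ \cite{Mos56}. Multiplying $y$ by an element of $Q$, we arrange that $\bS':=y\bS_Jy^{-1}$ centralizes $\bN$. This property survives any further multiplication by elements of $B$.

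Second, $\bS'$ and $\bA_J$ are $\R$-split tori in $\bB\cap\bQ$. Multiplying by an element of $B\cap Q$, we make them commute.

Third, $\bS'$ and $\bA$ are now $\R$-split tori in $\bZ_{\bB}(\bA_J)$. Multiplying by a real point of that group, we make them commute.

As a result, $H':=\exp(E)N$ satisfies $y^{-1}H'y\subset Z_G(\bS_J)$. For $i\in J$, the homomorphism $h\mapsto\log|\chi_i(y^{-1}hy)|$ of $H'$ vanishes on $\exp(E_J)N$. Suppose that the codimension of $E_J$ is less than $|J|$. Then a nontrivial combination $\sum_{i\in J}s_i\log|\chi_i|$ vanishes on $y^{-1}H'y$.

Choose $w\in\cW$ such that $\xi:=w\sum_{i\in J}s_i\chi_i$ lies in $\fs^+$. Write $\xi=\sum_{i\in I}t_i\chi_i$ with all $t_i>0$; here $I\neq\emptyset$. The group $w\bZ_{\bG}(\bS_J)w^{-1}$ centralizes $\xi$, so it lies in $\bP_I$. By (X),
\[
\sum_{i\in I}t_i\log|\chi_i(wmw^{-1})|=\sum_{i\in J}s_i\log|\chi_i(m)|\qquad\text{for }m\in Z_G(\bS_J).
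\]
Hence the vectors $yw^{-1}e_i$, $i\in I$, are fixed by $N$ and are eigenvectors of $E$, with weights $\mu_i\in E^*$ satisfying $\sum t_i\mu_i=0$.

Consider the set of $zP_I\in G/P_I$ such that, for all $i\in I$, the vector $ze_i$ is $N$-fixed and has weight $\mu_i$ under $E$. It is a nonempty compact subset of $\prod_{i\in I}\mathbb P(V_i)$. It is $U$-stable, because $U$ commutes with $E$ on $V_i^N$. An orbit of a unipotent one-parameter group in a projective space converges to a fixed point. Taking such limits successively along a basis of the vector group $U/N$, we find a $U$-fixed point $zP_I$ in this set.

Then $z^{-1}H^\sharp z\subset P_I$, and $\prod|\chi_i|^{t_i}=1$ on this group. By Theorem \ref{thmAlg}, the action of $H$ is not uniformly non-divergent, contrary to our assumption.
\end{proof}

Let $\Phi\subset E^*$ be the finite set of weights of $E$ on $\bigwedge\fg$. Write $v^\lambda$ for the component of weight $\lambda$ of a vector $v$.

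\begin{lem}\label{lemWeights}
There are $\ep_0>0$, and a functional $\lambda_{\bP}\in E^*$ for each $\bP\in\cP$ containing $\bL$, with the following properties.
\begin{enumerate}
\item The $\lambda_{\bP}$ take finitely many values, and they are linearly independent when $\bP$ runs through a flag.
\item Each $\lambda_{\bP}$ is a convex combination of weights $\lambda\in\Phi$ with $\norm{v_{\bP}^\lambda}\geq\ep_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Rado's theorem \cite{Rad42} says that from finitely many sets of vectors one can choose linearly independent representatives, one from each set, provided the union of any $j$ of the sets spans a space of dimension at least $j$.

Let $I$ be nonempty, and let $k\in K$ satisfy $\bL\subset k\bP_Ik^{-1}$. For $J\subset I$, the space $E_J$ of Lemma \ref{lemCodim}, with $y=k$, is the common kernel of the weights that occur in the $ke_i$, $i\in J$. So Rado's theorem gives linearly independent weights $(\lambda_i)_{i\in I}$ with $(ke_i)^{\lambda_i}\neq0$. The set of such $k$ is compact, so the $\lambda_i$ can be chosen with these components bounded away from zero.

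For a flag with set of types $I$ whose members contain $\bL$, there is such a $k$ for which each $v_{\bP}$ is a multiple of the corresponding $ke_i$. The norms of the $v_{\bP}$ are bounded below. Hence there is $\ep_0>0$ such that, for every such flag, the sets
\[
\Theta_{\bP}:=\{\lambda\in\Phi\mid\norm{v_{\bP}^\lambda}\geq\ep_0\}
\]
have linearly independent representatives. In particular they are nonempty.

For every type $i$ and every nonempty $\Theta\subset\Phi$ we now choose a convex combination $\lambda_{i,\Theta}$ of $\Theta$. We require that $(\lambda_{i,\Theta_i})_{i\in I}$ be linearly independent whenever the family $(\Theta_i)_{i\in I}$ has linearly independent representatives. Each such requirement is a nonempty Zariski open condition on the coefficients, and there are finitely many of them. So they can all be met. For $\bP$ of type $i$ put $\lambda_{\bP}:=\lambda_{i,\Theta_{\bP}}$.
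\end{proof}

We can now finish the proof of Proposition \ref{propBrouwer}. Choose a linear section $\iota:E\to\fh$ of $d\pi$, and put $h_a:=\exp\iota(a)\in H$. Fix a Euclidean structure on $E$ and use it to identify $E^*$ with $E$.

Write $\iota(a)=a+k(a)+n(a)$, where $k(a)\in\fh_c$ and $n(a)\in\fu$ depend linearly on $a$. The three terms commute on $V_i^N$. The operators $\exp k(a)$ are bounded, and $\exp n(a)$ is polynomial in $a$. So there is $m$ such that
\[
\norm{\exp(a)v}\ll(1+|a|)^m\norm{gh_av}\qquad(a\in E,\ v\in V_i^N).
\]
If $\bP\supset\bL$, then $v_{\bP}\in V_i^N$, and Lemma \ref{lemWeights}(2) gives $e^{\lambda_{\bP}(a)}\ll\norm{\exp(a)v_{\bP}}$. Hence there is $C_6$ such that
\begin{equation}\label{eqLog}
\bP\supset\bL,\ \ d_{\bP}(gh_a)\leq0\quad\Longrightarrow\quad\lambda_{\bP}(a)\leq m\log(1+|a|)+C_6 .
\end{equation}

For $\bP\in\cP$ containing $\bL$ define
\[
\phi_{\bP}(a):=\max\{0,\ \delta_{\bL}(gh_a)+1-d_{\bP}(gh_a)\},\qquad
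\theta(a):=\frac{\sum_{\bP}\phi_{\bP}(a)\lambda_{\bP}}{\sum_{\bP}\phi_{\bP}(a)} .
\]
The sums are locally finite and the denominator is at least one, so $\theta:E\to E$ is continuous.

By \eqref{eqTrapped} and Lemma \ref{lemFlag}, the $\bP$ with $\phi_{\bP}(a)>0$ form a flag. By Lemma \ref{lemWeights}(1), $\theta(a)$ lies in the convex hull of one of finitely many linearly independent families. So $|\theta(a)|\geq\ep_1$ for some $\ep_1>0$ independent of $a$. Moreover, $\phi_{\bP}(a)>0$ implies $d_{\bP}(gh_a)<1-R_0\leq0$. Thus \eqref{eqLog} gives
\[
\la\theta(a),a\ra\leq m\log(1+|a|)+C_6\qquad\text{for all }a\in E .
\]

For $\rho>0$, Brouwer's theorem gives a fixed point $a$ of the map $a\mapsto\rho\,\theta(a)/|\theta(a)|$ on the closed ball of radius $\rho$. At this point $|a|=\rho$ and $\la\theta(a),a\ra=\rho|\theta(a)|$. Therefore
\[
\ep_1\rho\leq m\log(1+\rho)+C_6,
\]
which is false for large $\rho$. This proves Proposition \ref{propBrouwer}, and with it Theorem \ref{thmUniform}. \qed

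\section{Geometric consequences}\label{secGeometric}

For a unit vector $\xi\in\fs^+$, the function $Kg\mapsto b_\xi(g)$ is the Busemann function of the geodesic ray $t\mapsto K\exp(-t\xi)$. Every point at infinity of the flat $K\exp\fs$ is $\cW$-conjugate to the endpoint of such a ray. So the horoballs of rational type are exactly the sets
\[
\{Ky\mid b_\xi(yg)\leq c\},\qquad g\in G,\ c\in\R,\ \xi\in\fs^+,\ |\xi|=1 .
\]

\begin{proof}[Proof of Theorem \ref{thmGeometric}]
Let $X_0$ be the image in $X$ of the set $\cC$ from Theorem \ref{thmUniform}. After conjugating the given connected group, we can write $\widetilde Y=K\backslash KHg_1$, with $H$ connected and $g_1\in G$. The images in $X$ of the $G$-translates of $\widetilde Y$ are exactly the images of the $H$-orbits in $G/\Gamma$. By the description above, $\widetilde Y$ lies in a horoball of rational type if and only if $H$ satisfies condition (2) of Theorem \ref{thmMain}.

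If it does not, the action of $H$ is uniformly non-divergent, and Theorem \ref{thmUniform} gives (1). If it does, the action is not uniformly non-divergent, and (2) follows because the map $G/\Gamma\to X$ is proper.
\end{proof}

\begin{thebibliography}{EMM98}

\bibitem[AMS95]{AMS95} H. Abels, G. A. Margulis and G. A. Soifer, \emph{Semigroups containing proximal linear maps}, Israel J. Math. \textbf{91} (1995).

\bibitem[BQ12]{BQ12} Y. Benoist and J.-F. Quint, \emph{Random walks on finite volume homogeneous spaces}, Invent. Math. \textbf{187} (2012).

\bibitem[Bor69]{Bor69} A. Borel, \emph{Introduction aux groupes arithm\'etiques}, Hermann, 1969.

\bibitem[Bor91]{Bor91} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem[DM91]{DM91} S. G. Dani and G. A. Margulis, \emph{Asymptotic behaviour of trajectories of unipotent flows on homogeneous spaces}, Proc. Indian Acad. Sci. Math. Sci. \textbf{101} (1991).

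\bibitem[EMM98]{EMM98} A. Eskin, G. Margulis and S. Mozes, \emph{Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture}, Ann. of Math. \textbf{147} (1998).

\bibitem[Leu04]{Leu04} E. Leuzinger, \emph{Tits geometry, arithmetic groups, and the proof of a conjecture of Siegel}, J. Lie Theory \textbf{14} (2004).

\bibitem[Lov83]{Lov83} L. Lov\'asz, \emph{Submodular functions and convexity}, in Mathematical Programming: The State of the Art, Springer, 1983.

\bibitem[McM05]{McM05} C. T. McMullen, \emph{Minkowski's conjecture, well-rounded lattices and topological dimension}, J. Amer. Math. Soc. \textbf{18} (2005).

\bibitem[Mos56]{Mos56} G. D. Mostow, \emph{Fully reducible subgroups of algebraic groups}, Amer. J. Math. \textbf{78} (1956).

\bibitem[MS95]{MS95} S. Mozes and N. Shah, \emph{On the space of ergodic invariant measures of unipotent flows}, Ergodic Theory Dynam. Systems \textbf{15} (1995).

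\bibitem[Rad42]{Rad42} R. Rado, \emph{A theorem on independence relations}, Quart. J. Math. \textbf{13} (1942).

\bibitem[Sol19]{Sol19} O. N. Solan, \emph{Stable and well-rounded lattices in diagonal orbits}, Israel J. Math. \textbf{234} (2019).

\bibitem[ST22]{ST22} O. N. Solan and N. Tamam, \emph{On topologically big divergent trajectories}, arXiv:2201.04221.

\bibitem[Spr98]{Spr98} T. A. Springer, \emph{Linear algebraic groups}, 2nd ed., Birkh\"auser, 1998.

\bibitem[Tit74]{Tit74} J. Tits, \emph{Buildings of spherical type and finite BN-pairs}, Lecture Notes in Math. 386, Springer, 1974.

\bibitem[TW03]{TW03} G. Tomanov and B. Weiss, \emph{Closed orbits for actions of maximal tori on homogeneous spaces}, Duke Math. J. \textbf{119} (2003).

\bibitem[ZZ21]{ZZ21} H. Zhang and R. Zhang, \emph{Nondivergence on homogeneous spaces and rigid totally geodesics}, arXiv:2111.02002.

\bibitem[ZZ22]{ZZ22} H. Zhang and R. Zhang, \emph{Nondivergence of reductive group action on homogeneous spaces}, arXiv:2209.06463.

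\end{thebibliography}

\end{document}
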